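# A short proof of the quenched local limit theorem for long-range random conductance models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quenched local limit theorem of Chen, Kumagai and Wang for random walks among ergodic conductances with jumps of arbitrary length. The proof uses no Harnack inequality, Hölder estimate, spatial cut-off or tail estimate. It needs only the moment condition $1/p+1/q<2/d$ of the invariance principle, and it gives convergence uniformly on the whole lattice.

## 1. Introduction

Let $d\ge2$, and let $(\tau_x)_{x\in\mathbb Z^d}$ be an ergodic measure-preserving action on a probability space $(\Omega,\mathcal F,\mathbb P)$. Let $C_{x,y}=C_{y,x}\ge0$ be random conductances satisfying $C_{x+z,y+z}(\omega)=C_{x,y}(\tau_z\omega)$. The variable speed random walk $X$ jumps from $x$ to $y$ at rate $C_{x,y}$. Loops play no role, so we take $C_{x,x}=0$. Write $P^\omega$ for the law of the walk started at $0$, and $p^\omega(t,x,y)$ for its transition probabilities. Put

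$$
\mu(x)=\sum_y C_{x,y}|x-y|^2,\qquad \nu(x)=\sum_{y:\,|y-x|=1}\frac1{C_{x,y}} .
$$

Our only assumption is that, for some $p,q\in(1,\infty]$,

$$
\mu(0)\in L^p(\mathbb P),\qquad \nu(0)\in L^q(\mathbb P),\qquad \frac1p+\frac1q<\frac2d. \tag{A}
$$

### Known results

Biskup, Chen, Kumagai and Wang proved the quenched invariance principle under (A). We use only the following consequence.

**Central limit theorem** ([BCKW], Theorem 2.2, Remark 2.4 and Lemma 3.1 in the arXiv version). *Assume (A). For $\mathbb P$-a.e. $\omega$ the walk does not explode, and under $P^\omega$ the law of $X_t/\sqrt t$ converges to $\mathcal N(0,M)$ as $t\to\infty$. The matrix $M$ is deterministic and positive definite. In terms of the corrector $\chi$,*

$$
M_{ij}=\mathbb E\sum_zC_{0,z}\,(z_i+\chi_i(z))(z_j+\chi_j(z)).
$$

(The invariance principle is stated there for the jump chain, with covariance $M/\mathbb E\sum_zC_{0,z}$. It passes to $X$ by the usual time change, since by the ergodic theorem $X$ makes $(1+o(1))\,t\,\mathbb E\sum_zC_{0,z}$ jumps up to time $t$.)

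Let

$$
k_t(x)=(2\pi t)^{-d/2}(\det M)^{-1/2}\exp\big(-x\cdot M^{-1}x/(2t)\big).
$$

Problem 2.7 of [BCKW] asks for a local limit theorem under (A). The best result we know of is due to Chen, Kumagai and Wang [CKW, Theorem 1.3]. They prove that almost surely, for all $R>1$ and $T_2>T_1>0$,

$$
\lim_{n\to\infty}\ \sup_{|x|\le R}\ \sup_{t\in[T_1,T_2]}\big|n^dp^\omega(n^2t,0,\lfloor nx\rfloor)-k_t(x)\big|=0. \tag{1}
$$

They assume $\mu(0)\in L^p$ and $\nu(0)\in L^q$ with

$$
\frac1p+\frac1q\le\Big(1+\frac1p\Big)\frac1d,\qquad \frac1{p-1}+\frac1q<\frac2d,
$$

and in addition that either $q=\infty$ or $\sum_z|z|^{d+2}C_{0,z}\in L^p$. The second inequality shows that their hypotheses imply (A).

Their proof also starts from [BCKW]. It follows the scheme of [BH, CH], which combines the central limit theorem with equicontinuity of the heat kernel, as do the nearest-neighbour results [ADS2, BS]. To obtain equicontinuity they use:

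- a new Sobolev inequality, and a De Giorgi iteration with non-local tail terms;
- two Moser iterations, a logarithmic estimate and the Bombieri–Giusti lemma, which together give a weak parabolic Harnack inequality;
- an induction over scales, which gives Hölder regularity.

We know of no other proof. The preprint [AS] claimed (1) under weaker assumptions but, as reported in [CKW], was withdrawn because of a counterexample. The recent paper [ACSY] extends the anchored Nash inequalities of [MO] to long-range walks. It obtains quenched on-diagonal bounds for $d\ge3$, under a moment condition on $\sum_z|z|^mC_{0,z}$ with $m>d$.

### What is new

**Theorem.** *Assume (A). Then, for $\mathbb P$-a.e. $\omega$,*

$$
\lim_{t\to\infty}\ t^{d/2}\sup_{x\in\mathbb Z^d}\big|p^\omega(t,0,x)-k_t(x)\big|=0. \tag{2}
$$

*In particular (1) holds, even with the suprema taken over all $x\in\mathbb R^d$ and all $t\ge T_1$.*

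The last sentence follows from (2), because $n^dk_{n^2t}(\lfloor nx\rfloor)=k_t(\lfloor nx\rfloor/n)$ and the functions $k_t$, $t\ge T_1$, are uniformly Lipschitz. Thus the Theorem contains the main theorem of [CKW]. It also answers the question of [BCKW] for the variable speed walk.

The proof rests on two observations.

1. **Level sets can replace balls.** Averages of $\mu^p$ and $\nu^q$ are usually controlled on balls. This forces one to localise, and localising a non-local operator creates tail terms. But these weights are also controlled on the level sets of the heat kernel, wherever those sets lie (Lemma 1). So there is no need to localise.
2. **Equicontinuity is not needed.** Nash's argument and compactness show that the difference between the heat kernel and the Gaussian is small in $\ell^1$ (Lemmas 3 and 4). One De Giorgi iteration, applied to this difference, shows that it is uniformly small.

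The individual tools are classical. Lemma 1 is an instance of the maximal theorem of Stein [S] and Rota [R], whose short proof we include. Lemma 2 comes from the Sobolev and Hölder inequalities, as in [ADS1], where smallness on average is also upgraded to uniform smallness, in that case for the corrector. Lemma 3 is Nash's argument [N] with Grigor'yan's truncation [G]. Truncating against a Lipschitz function in a non-local equation, in place of using a cut-off, appears in [CCV].

## 2. Notation and standard facts

The inequality in (A) is strict. After decreasing $p$ and $q$, we may therefore assume that both are finite and that the weight

$$
W(x)=1+\mu(x)^p+\nu(x)^q
$$

satisfies $W(0)\in L^r(\mathbb P)$ for some $r>1$. Set

$$
\alpha=\frac2d-\frac1q\in(0,1),\qquad \varepsilon=\alpha-\frac1p>0 .
$$

Write $h_t(x)=p^\omega(t,0,x)$ and $W(A)=\sum_{x\in A}W(x)$. The norms $\|\cdot\|_\beta$ refer to counting measure on $\mathbb Z^d$, and $\sum_{x\sim y}$ runs over unordered nearest-neighbour pairs. The constants $K,c\in(0,\infty)$ may change from line to line and may depend on $\omega$.

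The Dirichlet form is

$$
\mathcal E(f,g)=\frac12\sum_{x,y}C_{x,y}\,(f(x)-f(y))(g(x)-g(y)),\qquad \mathcal E(f)=\mathcal E(f,f).
$$

We have $h_t=e^{tL}\mathbf 1_{\{0\}}$, where $L\le0$ is the self-adjoint generator of the walk on $\ell^2$. Hence $t\mapsto h_t$ is $C^1$ from $(0,\infty)$ to $\ell^2$, and

$$
\sum_x f(x)\,\partial_th_t(x)=-\mathcal E(h_t,f)\qquad\text{if $f$ is finitely supported or $f=h_t$.} \tag{3}
$$

For a truncation $w=(v-\lambda)_+$, comparing the sums term by term gives

$$
\mathcal E(w)\le\mathcal E(v,w)\le\mathcal E(v). \tag{4}
$$

Besides the central limit theorem, we use Doob's $L^r$ inequality, the spectral theorem and the following textbook facts.

- **Ergodic theorem.** Almost surely, $\sum_{|x|\le R}W(x)\le KR^d$ for all $R\ge1$.
- **Sobolev inequality on $\mathbb Z^d$.** If $1\le\beta<d$ and $1/\beta^*=1/\beta-1/d$, then $\|f\|_{\beta^*}^\beta\le K\sum_{x\sim y}|f(x)-f(y)|^\beta$ for all finitely supported $f$.
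- **Compactness in $BV$.** A family of functions on a bounded open cube $Q\subset\mathbb R^d$, with bounded $L^1$ norms and bounded total variations, is relatively compact in $L^1(Q)$ [EG, §5.2].

## 3. Four lemmas

**Lemma 1 (level sets).** *For $\mathbb P$-a.e. $\omega$,*

$$
\sup_{t>0}\sum_xh_t(x)W(x)<\infty\qquad\text{and}\qquad \sup_{t\ge1}\sum_xk_t(x)W(x)<\infty .
$$

*Consequently, for all $\lambda>0$,*

$$
W(\{h_t>\lambda\})\le \frac K\lambda\quad(t>0),\qquad\quad W(\{|h_t-k_t|>\lambda\})\le \frac K\lambda\quad(t\ge1). \tag{5}
$$

*Proof.* The environment seen from the walk, $\omega_t=\tau_{X_t}\omega$, is a Markov process with semigroup

$$
S_tF(\omega)=\sum_xp^\omega(t,0,x)F(\tau_x\omega).
$$

Since $p^\omega(t,0,x)=p^{\tau_x\omega}(t,0,-x)$ and $\mathbb P$ is shift invariant, $\mathbb E[G\,S_tF]=\mathbb E[F\,S_tG]$ for all $F,G\ge0$. So $(\omega_t)$ is stationary and reversible under the annealed law $\mathbf P=\mathbb P(d\omega)P^\omega$.

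Take $F=W(0)$, so that $S_tF=\sum_xh_t(x)W(x)$. By reversibility and then the Markov property,

$$
N_t:=S_tF(\omega_t)=\mathbf E[F(\omega_0)\mid\omega_t]=\mathbf E[F(\omega_0)\mid\omega_s,\ s\ge t].
$$

Thus $N$ is a reverse martingale bounded in $L^r(\mathbf P)$. By Doob's inequality, $N^*=\sup_{t\in\mathbb Q_+}N_t$ is $\mathbf P$-integrable. For a.e. $\omega$ and all rational $t>0$, we get

$$
S_{2t}F(\omega)=E^\omega[N_t]\le E^\omega[N^*]<\infty .
$$

Each $h_t(x)$ is continuous in $t$, so Fatou's lemma extends this bound to all $t>0$.

For the Gaussian, split the sum into the shells $j\sqrt t\le|x|<(j+1)\sqrt t$. For $t\ge1$ the ergodic theorem gives

$$
\sum_xk_t(x)W(x)\le K\sum_{j\ge0}e^{-cj^2}(j+1)^d<\infty.
$$

Finally, (5) is Markov's inequality. ∎

From now on we fix an $\omega$ for which Lemma 1, the ergodic theorem and the central limit theorem hold. The rest of the argument is deterministic.

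**Lemma 2 (Faber–Krahn inequality).** *If $f$ vanishes outside a finite set $A$, then*

$$
\|f\|_2^2\le K\,|A|^\alpha\,W(A)^{1/q}\,\mathcal E(f).
$$

*Proof.* Let $\beta=2q/(q+1)\in(1,2)$, so that $2/\beta^*=1-\alpha$. Hölder's inequality, Sobolev's inequality and Hölder's inequality again give

$$
\begin{aligned}
\|f\|_2^2\le|A|^\alpha\|f\|_{\beta^*}^2
&\le K|A|^\alpha\Big(\sum_{x\sim y}|f(x)-f(y)|^\beta\Big)^{2/\beta}\\
&\le K|A|^\alpha\Big(\sum_{x\sim y,\ \{x,y\}\cap A\ne\emptyset}C_{x,y}^{-q}\Big)^{1/q}\sum_{x\sim y}C_{x,y}(f(x)-f(y))^2 .
\end{aligned}
$$

In the last line, the first sum is at most $\sum_{x\in A}\nu(x)^q\le W(A)$, and the second is at most $\mathcal E(f)$. ∎

**Lemma 3 (Nash bounds).** *For all $t>0$,*

$$
\|h_t\|_2^2\le Kt^{-d/2}\qquad\text{and}\qquad\mathcal E(h_t)\le Kt^{-d/2-1}.
$$

*Proof.* Let $Y=Y(t)=\|h_t\|_2^2>0$. Put $\lambda=Y/4$ and $f=(h_t-\lambda)_+$. Summing the pointwise inequality $h_t^2\le f^2+2\lambda h_t$ gives $Y\le2\|f\|_2^2$. By (5), the support $A$ of $f$ satisfies $|A|\le W(A)\le K/Y$. Since $\alpha+1/q=2/d$, Lemma 2 and (4) yield

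$$
Y\le KY^{-2/d}\,\mathcal E(h_t).
$$

By (3), $Y'=-2\mathcal E(h_t)\le-cY^{1+2/d}$. Hence $(Y^{-2/d})'\ge c$, which proves the first bound.

Since $\xi e^{-2t\xi}\le t^{-1}e^{-t\xi}$ for $\xi\ge0$, the spectral theorem gives $\mathcal E(h_t)\le t^{-1}\|h_{t/2}\|_2^2$. This proves the second bound. ∎

**Lemma 4 (convergence in $\ell^1$).** *We have $\|h_t-k_t\|_1\to0$ as $t\to\infty$.*

*Proof.* For $t\ge1$, consider the probability densities

$$
f_t(z)=t^{d/2}h_t(\lfloor\sqrt t\,z\rfloor),\qquad z\in\mathbb R^d.
$$

By the central limit theorem, $f_t(z)\,dz$ converges weakly to $k_1(z)\,dz$.

The function $f_t$ is constant on cubes of side $t^{-1/2}$, whose faces have area $t^{-(d-1)/2}$. Fix a bounded open cube $Q$. For some $R=R(Q)\ge1$, the total variation of $f_t$ in $Q$ is at most

$$
\sqrt t\sum_{x\sim y,\ |x|,|y|\le R\sqrt t}|h_t(x)-h_t(y)|
\ \le\ \sqrt t\ \mathcal E(h_t)^{1/2}\Big(\sum_{|x|\le R\sqrt t}\nu(x)\Big)^{1/2}\ \le\ KR^{d/2}.
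$$

Here we used Cauchy–Schwarz, Lemma 3, the bound $\nu\le W$ and the ergodic theorem. So $(f_t)_{t\ge1}$ is relatively compact in $L^1(Q)$. By weak convergence, its only limit point as $t\to\infty$ is $k_1$.

Thus $f_t\to k_1$ in $L^1_{\rm loc}$. Since these are all probability densities, the convergence holds in $L^1(\mathbb R^d)$. By dominated convergence, $g_t(z)=t^{d/2}k_t(\lfloor\sqrt t\,z\rfloor)$ also tends to $k_1$ in $L^1(\mathbb R^d)$. Therefore $\|h_t-k_t\|_1=\int|f_t-g_t|\,dz\to0$. ∎

## 4. Proof of the Theorem

Fix $\delta>0$ and a sign $\sigma\in\{-1,1\}$. For real $n\ge1$ and $s\in[1,2]$, define on $\mathbb Z^d$

$$
\psi_s(x)=n^dk_{n^2s}(x)=k_s(x/n),\qquad v_s=\sigma\,(n^dh_{n^2s}-\psi_s).
$$

We will show that

$$
\sup_x v_2(x)\le2\delta\qquad\text{for all sufficiently large } n. \tag{6}
$$

As $\delta$ and $\sigma$ are arbitrary, this gives (2) on setting $t=2n^2$.

Below, constants may depend on $\delta$, but not on $n$, $s$ or the index $j$. The smoothness of the Gaussian and Lemma 3 give

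$$
|\partial_s\psi_s(x)|\le K,\qquad|\psi_s(x)-\psi_s(y)|\le \frac{K|x-y|}n,\qquad n^{-d}\|v_s\|_2^2\le K. \tag{7}
$$

For $j\ge0$ put

$$
s_j=2-2^{-j},\qquad A_j(s)=\{x:v_s(x)>\delta s_j\},\qquad a_j=\sup_{s\in[s_j,2]}n^{-d}|A_j(s)| .
$$

On $A_j(s)$ we have $|h_{n^2s}-k_{n^2s}|>\delta n^{-d}$. So (5) gives

$$
W(A_j(s))\le Kn^d,\qquad\text{and in particular}\quad a_j\le K. \tag{8}
$$

Likewise, Markov's inequality and Lemma 4 give

$$
a_0\le\delta^{-1}\sup_{t\ge n^2}\|h_t-k_t\|_1\longrightarrow0\qquad(n\to\infty). \tag{9}
$$

We claim that there are constants $K_0$ and $b>1$ such that

$$
a_{j+1}\le K_0\,b^j\,a_j^{1+\varepsilon}\qquad\text{for all } j\ge0. \tag{10}
$$

Fix $j$. Since $a_{j+1}\le a_j$, we may assume that $a:=a_j>0$.

**Step 1: a differential inequality.** For $s\in[s_j,2]$ let

$$
w=(v_s-\delta s_j)_+,\qquad Y(s)=n^{-d}\|w\|_2^2,\qquad D(s)=n^{2-d}\mathcal E(w).
$$

The support of $w$ is $A=A_j(s)$, and $|A|\le an^d$. By Lemma 2, (8) and the identity $d\alpha+d/q=2$,

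$$
Y\le Ka^\alpha D. \tag{11}
$$

The map $f\mapsto\|(f-\delta s_j)_+\|_2^2$ is $C^1$ on $\ell^2$, with gradient $2(f-\delta s_j)_+$, and $s\mapsto v_s$ is $C^1$ in $\ell^2$. Using (3) and $\sigma n^dh_{n^2s}=v_s+\sigma\psi_s$, we obtain

$$
\tfrac12Y'=-n^{2-d}\mathcal E(v_s,w)\;-\;\sigma n^{2-d}\mathcal E(\psi_s,w)\;-\;\sigma n^{-d}\sum_xw(x)\,\partial_s\psi_s(x).
$$

These sums converge absolutely, because $w$ is finitely supported and $v_s,\psi_s$ are bounded.

By (4), the first term is at most $-D$.

In the second term, only pairs with an endpoint in $A$ contribute. Cauchy–Schwarz and (7) bound its absolute value by

$$
K\Big(n^{-d}\sum_{x\in A}\mu(x)\Big)^{1/2}D^{1/2}\le K\,(a^{1-1/p}D)^{1/2}.
$$

Here we used Hölder's inequality $\sum_{x\in A}\mu(x)\le W(A)^{1/p}|A|^{1-1/p}$ and (8).

By (7), Cauchy–Schwarz, (11) and $a\le K$, the absolute value of the third term is at most

$$
K(aY)^{1/2}\le K(a^{1+\alpha}D)^{1/2}\le K(a^{1-1/p}D)^{1/2}.
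$$

Young's inequality and (11) now give

$$
Y'\le-D+Ka^{1-1/p}\le-c\,a^{-\alpha}\,Y+Ka^{1-1/p}\qquad\text{on }[s_j,2]. \tag{12}
$$

**Step 2: proof of (10).** By (7), $Y(s_j)\le K$. Let $s\in[s_{j+1},2]$, so that $s-s_j\ge2^{-j-1}$. Integrate (12), and then use $e^{-z}\le Kz^{-\gamma}$ with $\gamma=(1+\varepsilon)/\alpha$. This gives

$$
Y(s)\le K\exp\big(-c\,2^{-j-1}a^{-\alpha}\big)+Ka^{1+\alpha-1/p}\le K\,2^{\gamma j}a^{1+\varepsilon}.
$$

On $A_{j+1}(s)$ we have $w>\delta2^{-j-1}$, so

$$
n^{-d}|A_{j+1}(s)|\le\delta^{-2}4^{j+1}Y(s).
$$

Taking the supremum over $s\in[s_{j+1},2]$ proves (10) with $b=2^{2+\gamma}$.

**Step 3: conclusion.** By (9), for all sufficiently large $n$ we have $K_0a_0^\varepsilon\le b^{-1/\varepsilon}$. Fix such an $n$. Induction using (10) gives $a_j\le b^{-j/\varepsilon}a_0$, so $a_j\to0$ as $j\to\infty$.

The set $\{v_2>2\delta\}$ is contained in $A_j(2)$, and so has at most $n^da_j$ elements, for every $j$. It is therefore empty. This proves (6), and the Theorem. ∎

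## References

[ACSY] S. Andres, X. Chen, M. Slowik, K. Yin, *Anchored Nash inequalities and heat kernel bounds for a class of random conductance models with long-range jumps*, arXiv:2607.14718.

[ADS1] S. Andres, J.-D. Deuschel, M. Slowik, *Invariance principle for the random conductance model in a degenerate ergodic environment*, Ann. Probab. 43 (2015), 1866–1891.

[ADS2] S. Andres, J.-D. Deuschel, M. Slowik, *Harnack inequalities on weighted graphs and some applications to the random conductance model*, Probab. Theory Related Fields 164 (2016), 931–977.

[AS] S. Andres, M. Slowik, *Invariance principle and local limit theorem for a class of random conductance models with long-range jumps*, arXiv:2311.07472.

[BCKW] M. Biskup, X. Chen, T. Kumagai, J. Wang, *Quenched invariance principle for a class of random conductance models with long-range jumps*, Probab. Theory Related Fields 180 (2021), 847–889; arXiv:2004.01971.

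[BH] M. T. Barlow, B. M. Hambly, *Parabolic Harnack inequality and local limit theorem for percolation clusters*, Electron. J. Probab. 14 (2009), 1–27.

[BS] P. Bella, M. Schäffner, *Non-uniformly parabolic equations and applications to the random conductance model*, Probab. Theory Related Fields 182 (2022), 353–397.

[CCV] L. Caffarelli, C. H. Chan, A. Vasseur, *Regularity theory for parabolic nonlinear integral operators*, J. Amer. Math. Soc. 24 (2011), 849–869.

[CH] D. A. Croydon, B. M. Hambly, *Local limit theorems for sequences of simple random walks on graphs*, Potential Anal. 29 (2008), 351–389.

[CKW] X. Chen, T. Kumagai, J. Wang, *Quenched local limit theorem for random conductance models with long-range jumps*, arXiv:2402.07212.

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[G] A. Grigor'yan, *Heat kernel upper bounds on a complete non-compact manifold*, Rev. Mat. Iberoamericana 10 (1994), 395–452.

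[MO] J.-C. Mourrat, F. Otto, *Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments*, J. Funct. Anal. 270 (2016), 201–228.

[N] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.

[R] G.-C. Rota, *An "Alternierende Verfahren" for general positive operators*, Bull. Amer. Math. Soc. 68 (1962), 95–102.

[S] E. M. Stein, *On the maximal ergodic theorem*, Proc. Nat. Acad. Sci. U.S.A. 47 (1961), 1894–1897.
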